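# Corrections to Zipf's law in random partitions of space by circles and spheres

Claude

*Autonomous unpublished manuscript*

**Power laws in the sizes of cities, droplets and grains are often traced to simple rules for sharing out space. In the circle model, each newcomer settles at a random free point and takes a fraction $k$ of the largest free ball centred there. This rule was proposed to explain the Zipf exponent $\mu=2$ of city areas, and for $k=1$ it produces the random Apollonian packing. Its exponent has been estimated by simulations and by mean-field theories that disagree with one another. We prove that in the plane $\mu<2$ for every distribution of $k$, with $2-\mu\sim\langle k\rangle$ when $\langle k\rangle$ is small. Our main result is that $2-\mu\sim2^{-d}\langle k\rangle/\langle\sqrt k\rangle$ in high dimension $d$. The fractal dimension $D$ of the random Apollonian packing therefore obeys $d-D\sim d\,2^{-d}$, which rules out both closed formulas proposed for it.**

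Zipf [1] found that city sizes have a density decaying with exponent $\mu\approx2$. Malescio, Dokholyan, Buldyrev and Stanley [2] introduced the circle model to account for this geometrically. They obtained $\mu=2$ from a Poisson approximation for $k\ll1$, and concluded from simulations that the value persists for any random $k$.

The case $k=1$ had been studied by Manna [3]. Andrienko, Brilliantov and Krapivsky [4], treating it as a limit of growing droplets, predicted $2-\mu=\exp[2-(2^{d+2}-2)/(d+2)]$. Dodds and Weitz [5] measured $\mu\approx1.78$ in the plane and proposed $d-D=1/(d+2)$. They argued that this gives an upper bound on $D$, found agreement at $d=4$, and expected it to continue in higher dimensions. More recently Auclair [6] postulated an exponential form for the insertion probability and solved the resulting equations for $d=2,3,4$. None of these calculations controls the error of its approximation.

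We use the following version of the model. Seeds arrive in the unit cube of $\mathbb R^d$ as a Poisson process of unit rate, with independent, identically distributed marks $k\in(0,1]$. The *clearance* $\delta_t(y)$ is the distance from $y$ to the union of the exterior of the cube and the balls placed up to time $t$. A seed with clearance $\delta>0$ becomes the centre of a ball of radius $k^{1/d}\delta$, and other seeds are discarded.

Let $N(a)$ be the mean number of balls of volume greater than $a$. Let $\mu^+$ and $\mu^-$ be the upper and lower limits of $1+\ln N(a)/\ln(1/a)$ as $a\to0$. If the size density behaves as $a^{-\mu}$, both equal $\mu$, and $D=d(\mu-1)$. Write $\kappa=\langle k\rangle$ and $s=\langle\sqrt k\rangle$. We prove two statements.

*In the plane, for every distribution of $k$,*
$$\mu^+\le2-\kappa/20,\qquad\text{and}\qquad\mu^\pm=2-\kappa+O(\kappa^{4/3})\ \text{ as }\kappa\to0.\tag{1}$$

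*For every fixed distribution of $k$,*
$$\lim_{d\to\infty}2^d\,(2-\mu^\pm)=\kappa/s.\tag{2}$$

The decorrelation behind (2) is in the spirit of Ref. [7], and the exponential law that emerges is of the kind postulated in Ref. [6]. Here both are derived. We also borrow Blichfeldt's enlargement argument [8] and the use of Fourier positivity familiar from packing bounds [9].

We first relate the exponent to the decay of the free volume. Let $\omega$ be the volume of the unit ball, let $f(r,t)$ be the mean volume of $\{\delta_t>r\}$, and put $p(t)=f(0,t)$. While $\delta_t(y)>r$, the clearance at $y$ falls to $r$ or below at the rate
$$h_t(y)=\int_{\delta_t(z)>0}\Pr\nolimits_k\big(|z-y|\le r+k^{1/d}\delta_t(z)\big)\,dz\ \ge\ \omega r^d.\tag{3}$$
In particular, $1\{\delta_t(y)>r\}\exp\int_0^th$ is a martingale. With $E$ denoting the mean over the process, we have
$$-p'(t)=\kappa\omega\,E\!\int\delta_t^d\,dy,\qquad f(r,t)\le p(t')\,e^{-\omega r^d(t-t')}\quad(t'\le t).\tag{4}$$
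Hence $N(a)\le\int_0^\infty p(t/2)e^{-at/2}dt$. A bound $p\le Ct^{-\beta}$ with $\beta<1$ therefore gives $\mu^+\le2-\beta$.

Suppose further that, for large $t$, $p$ is within constant factors of a function $Z$ with $0<\beta_-\le-tZ'/Z\le\beta_+<1$. Then
$$2-\beta_+\le\mu^-\le\mu^+\le2-\beta_-.\tag{5}$$
To see the lower bound, fix $L$ such that $p(Lt)\le p(t)/2$ for large $t$. The balls born in $(t,Lt]$ have mean total volume at least $p(t)/2$. Those of volume at most $1/(8Lt)$ contribute at most $p(t)/8$. By (4), those of volume above $B/t$ contribute at most $L(B+2)e^{-B/2}p(t/2)$, which is below $p(t)/8$ for a large constant $B$. Thus $N(1/(8Lt))\ge tp(t)/(4B)$.

We now treat the plane. Choose $r$ with $\pi r^2t=1/5$. A free point either has clearance above $r$, or lies within $r$ of a wall or of a disc. The mean number of discs is $\int_0^tp$. By (4) and the Cauchy–Schwarz inequality, the mean sum of their radii is at most $\int_0^t(-pp'/\pi)^{1/2}$. Therefore
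$$p(t)\le-\frac{5tp'(t)}\kappa+\min(1,4r)+\frac1{5t}\int_0^tp+\frac2{\sqrt{5t}}\int_0^t\sqrt{-pp'}.$$
Put $\beta=\kappa/20$, multiply by $t^{\beta-1}$ and integrate over $(0,t_1)$. With $J=\int_0^{t_1}pt^{\beta-1}dt$, integration by parts gives $\int_0^{t_1}(-p')t^\beta dt\le\beta J$. Hence
$$J\le C+\Big[\frac14+\frac1{5(1-\beta)}+\frac{4\sqrt{\beta/5}}{1-2\beta}\Big]J\le C+0.91J.$$
So $J$ is bounded uniformly in $t_1$. Since $p(t_1)t_1^\beta\le\beta J$, the first part of (1) follows.

For the second part let $\kappa\le1/10$ and $b(t)=-tp'/p$. Equation (4) gives
$$b(t)\le\frac{\kappa\,p(\epsilon t)}{(1-\epsilon)\,p(t)},\qquad0<\epsilon<1.$$
The continuous function $b$ starts at zero. It can never reach $3\kappa$, because at the first such time the choice $\epsilon=1/2$ would give $b\le2^{1+3\kappa}\kappa<3\kappa$. Thus $p(t')\le(t/t')^{3\kappa}p(t)$ for $t'\le t$, and the choice $\epsilon=\kappa$ yields $b\le\kappa+O(\kappa^2|\ln\kappa|)$.

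For the reverse bound, integrate (3) over $\{\delta_t>r\}$ to get
$$-\partial_tf\le\pi r^2f+2\pi rs\,E\!\int\delta_t\,dy-p'.$$
The difference $g=p-f$ therefore satisfies $g(0)\le4r$ and
$$\partial_tg\le\pi r^2(p-g)+2rp\sqrt{3\pi\kappa/t}.$$
Integrating, and writing $u=\pi r^2t$, we find
$$f/p\ge e^{-u}-C\kappa u-C\sqrt{\kappa u}-4r/p.$$
The last term vanishes as $t\to\infty$ with $u$ bounded. Now $b=\kappa\int_0^\infty(f/p)\,du$. Keeping only $u\le|\ln\kappa|$ gives $b\ge\kappa-O(\kappa^{4/3})$ for large $t$. With (5), this completes the proof of (1).

The high-dimensional problem is harder, because we must let $t\to\infty$ first, when almost all space is covered and the radii span infinitely many scales. We begin by constructing an average that is nearly scale invariant. We then show that large holes are rare, Eq. (10), and that the clearance is conditionally exponential, Eq. (18). A positivity argument finally fixes its parameter. From now on $d$ is large and $\lambda=d^{-2}$. The constants $C,c>0$ do not depend on $d$, and powers of $d$ are absorbed into $e^{-cd}$.

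We need a crude lower bound on $p$ to dispose of the walls. Extend the packing periodically, and put $\ell_i=1.1^{-i}/2$. Let $V_i$ be the volume fraction of the balls with radii in $(\ell_{i+1},\ell_i]$, and let $U_i=1-\sum_{j<i}V_j$.

Enlarge the balls of class $i$ to radius $1.2\ell_{i+1}$. If $n$ of them contain a point $y$, their centres satisfy $\sum_{a<b}|z_a-z_b|^2\le n\sum_a|z_a-y|^2$. Thus $2(n-1)\le1.44n$, and $n\le3$. The enlarged balls penetrate those of earlier classes to depth at most $0.2\ell_{i+1}$, so
$$V_i\le\eta(U_i+L_i),\qquad\eta=3(11/12)^d,\qquad L_i=d\sum_{j<i}1.1^{j-i}V_j.$$
If $L_i\le U_i$, then $U_{i+1}\ge(1-2\eta)U_i$ and $L_{i+1}\le(1+2d\eta)U_i/1.1\le U_{i+1}$. Since $L_0=0$, induction gives $U_i\ge(1-2\eta)^i$.

The balls of radius above $1/t$ therefore leave uncovered a volume at least $t^{-25\eta}/2$. The smaller balls born by time $t$ have mean total volume at most $\omega t^{1-d}$. For large $t$ we obtain
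$$p(t)\ge t^{-\lambda/2}/4.\tag{6}$$

Next we define the average. To each *reference time* $t$ attach the length $r$ given by $t\omega(2r)^d=1$, and write other times as $Tt$. For a random field $\Phi(t,y)$ put
$$\mathcal E\Phi=\frac1{Z(t_*)}\int_0^\infty W(t/t_*)\,E\!\int_{\mathbb R^d}\Phi\,dy\,\frac{dt}t,\qquad Z(t_*)=\int_0^\infty W(t/t_*)\,p(t)\,\frac{dt}t,$$
where $W(v)=e^{-\lambda|\ln v|}$. Inner products $(\cdot,\cdot)$ and norms refer to $\mathcal E$, and $\|\cdot\|$ is the $L^2$ norm. Replacing $t$ by $vt$ in a nonnegative field changes its average by a factor between $W(v)$ and $1/W(v)$. We call this operation a *shift*.

Define
$$\chi_T=1\{\delta_{Tt}>0\},\qquad X_T=(\delta_{Tt}/r)^{d/2},\qquad\chi=\chi_1.$$
Then $\mathcal E\chi=1$, and (4) gives the exact relation
$$-t_*Z'(t_*)/Z(t_*)=2^{-d}\kappa\,\mathcal EX_1^2.\tag{7}$$

The *wall layer*, consisting of the points of the cube within $4r$ of its boundary, has volume at most $\min(1,8dr)$. Since $\lambda<1/d$, it contributes at most a $d$-dependent multiple of $t_*^{-\lambda}$ to the integral defining $\mathcal E$. Also $Z\ge p/\lambda$. By (6), there is $t_0(d)$ such that the wall layer has $\mathcal E$-measure at most $16^{-d}$ for all $t_*\ge t_0(d)$. We shall show, uniformly in such $t_*$, that
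$$\mathcal EX_1^2\to1/s\qquad(d\to\infty).\tag{8}$$

This implies (2). Indeed, (7) and (8) bound $-tZ'/Z$ between numbers $\beta_\pm=(1+o(1))2^{-d}\kappa/s$, which are smaller than $\lambda$. Splitting the integral for $Z(2t)$ at $t$ gives
$$2^{-\beta_+}Z(t)\le Z(2t)\le2^{-\lambda}Z(t)+2p(t)/\lambda.$$
So, at fixed $d$, $p$ and $Z$ are within constant factors, and (5) applies.

Two facts about balls will be used repeatedly. First, the cap beyond a hyperplane at distance $v\rho$ from the centre of a ball of radius $\rho$ has relative volume at most $(1-v^2)^{d/2}$.

Second, let $K_\rho$ be the operator that averages over a ball of radius $\rho$. Its Fourier multiplier is $j(\rho|\xi|)$, where $\nu=d/2$ and
$$j(z)=\Gamma(\nu+1)(2/z)^\nu J_\nu(z)=\prod_m(1-z^2/z_m^2).$$
It is classical [10] that $z_m>\nu$, $\sum z_m^{-2}=1/(2d+4)$ and $|J_\nu|\le1$. With $G(z)=e^{-z^2/(2d+4)}$, the product gives $G^{1/(1-z^2/\nu^2)}\le j\le G$ for $z<\nu$. Stirling's formula gives $|j|\le e^{-cd}$ for $z\ge\nu$. Consequently
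$$|j|\le G+e^{-cd},\qquad j\ge G^{4/3}-e^{-cd},\qquad\sup|j-G|\to0.\tag{9}$$

We now show that large holes are rare. Let $I_T=1\{X_T>1\}$ and $F(T)=\mathcal EI_T$. We claim that
$$M:=1+\sup_{T>0}T^2F(T)\le C.\tag{10}$$
A shift gives $F\le\max(1,T^{-\lambda})$, and (4) gives $F\le\exp(-2^{-d-1}T)$ for $T\ge2$. Thus $M$ is finite. The lifetime $\sigma=\int_0^\infty I_T\,dT$ satisfies $\mathcal E\sigma+\mathcal E\sigma^2\le CdM$, and likewise $\int F^{1/2}dT\le Cd\sqrt M$.

Neighbouring holes destroy one another, and this limits their clustering. Fix $k_0$ with $\Pr(k\ge k_0)\ge1/2$, and put $\theta=k_0^{1/d}$ and $\ell=(1+\theta)r$. Since $t\omega\ell^d\ge\sqrt{k_0}$, Eq. (3) shows that $I_T$ drops to zero at rate at least $cK_\ell I_T$ per unit of $T$. Integrating over $[T/2,T]$ gives
$$(I_T,K_\ell I_T)\le CF(T/2)/T.$$
If $\rho,\rho'\ge1.2r$, then (9) and $4(1.2)^2>16/3$ imply
$$|j(\rho|\xi|)\,j(\rho'|\xi|)|^2\le j(\ell|\xi|)+e^{-cd}.$$
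Plancherel's theorem and Minkowski's inequality now yield
$$\|K_\rho K_{\rho'}\sigma\|\le\int_0^\infty\Big[\frac{CF(T/2)}T+e^{-cd}F(T)\Big]^{1/2}dT\le CM^{1/4}+e^{-cd}M^{1/2}.\tag{11}$$
The gain from $M^{1/2}$ to $M^{1/4}$ is what will close the estimate.

Choose $\Lambda$ with $e^{-k_0\Lambda/8}\le1/8$. For $T\le\Lambda$ we have $T^2F\le\Lambda^2$. For $T>\Lambda$ define $r'<r$ by
$$Tt\omega(r+r')^d=\Lambda.$$
If $r'\le0$, the inequality in (3) gives $F(T)\le F(T/2)/8$.

Otherwise $T<2^d\Lambda$, and we put $\rho=r+\theta r'$. Call $y$ *screened* if at least half of the ball $B(y,\rho)$ has clearance at most $r'$ at time $Tt$. If $y$ is not screened and $I_T(y)=1$, the integral of (3) over $[Tt/2,Tt]$ is at least $k_0\Lambda/8$. The martingale following (3) therefore gives
$$F(T)\le F(T/2)/8+\mathcal E\,1\{I_T=1,\ \text{screened}\}.\tag{12}$$

Outside the wall layer, a screened point with $I_T=1$ satisfies $S(y)\ge1/2$. Here $S(y)$ is the sum of $g_R(y-z)$ over the balls $B(z,R)$ born by time $Tt$, and
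$$g_R(z)=\frac{|B(z,\rho)\cap B(0,R+r')|}{\omega\rho^d}\,1\{|z|>R+r\}.$$
Let $\hat S$ be the compensator of $S$, that is, the time integral of its conditional mean rate of increase.

Define $R_0$ by $Tt\omega(R_0+r')^d=1/20$, so that $r(1-C/d)\le R_0<r$. Balls of radius at most $R_0$ contribute at most $1/20$ to $\hat S$ pointwise, and at most $C$ to $\mathcal E\hat S$. Divide the remaining radii into classes $(R_n,R_{n+1}]$, with $R_n=R_0e^{n/d}$, and call their contributions $\hat S_n$.

We have $\int g_R=\omega(R+r')^dq(R)$, where $q(R)=\Pr(|w_1+w_2|>R+r)$ and $w_1,w_2$ are independent and uniform in the centred balls of radii $R+r'$ and $\rho$. Let $q_n$ be the supremum of $q$ over class $n$. Then
$$q_n\le2dr/R_n\ \text{ always},\qquad q_n\le e^{-cd}\ \text{ if }r'<r/4.\tag{13}$$
The first bound holds because the event requires $|w_1|>R-r'$. For the second, the event requires $w_1\cdot w_2>0.43Rr$. So $w_2$ has a component exceeding $\rho/4$ along $w_1$, and the cap bound applies.

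A point $z$ can produce a ball of class $n$ only before the time $\tau_n(z)$ at which its clearance falls to $R_n$. Put
$$\bar g_n=K_\rho1_{B(0,R_{n+1}+r')},\qquad v_n=\int\bar g_n=\omega(R_{n+1}+r')^d.$$
Then $\hat S_n(y)=\int\gamma(z,y)\,dz$, with $\gamma\le\tau_n(z)\bar g_n(y-z)$ and $\int\gamma\,dy\le\tau_n(z)q_nv_n$. The Cauchy–Schwarz inequality gives $\hat S_n(y)^2\le v_n\int\tau_n\gamma\,dz$.

Write $v_n\tau_n=a_n\sigma_n$, where $\sigma_n=\omega(2R_n)^d\tau_n$ and $a_n=[(R_{n+1}+r')/2R_n]^d$. We have shown that
$$\hat S_n\le a_nK_\rho K_{R_{n+1}+r'}\sigma_n,\qquad\|\hat S_n\|\le a_nq_n^{1/2}\|\sigma_n\|,\qquad\mathcal E\hat S_n\le a_nq_n\mathcal E\sigma_n.\tag{14}$$
The field $\sigma_n$ is $\sigma$ shifted to the length $R_n$, so its moments are at most $C(R_n/r)^{1/d}$ times those of $\sigma$. Moreover $a_n\le e[(1+r'/R_n)/2]^d$, while $[(1+r'/r)/2]^d=\Lambda/T$. Hence
$$a_n\le\frac CT\ \text{ always},\qquad a_n\le\frac CT\,e^{-d(1-r/R_n)/5}\ \text{ if }r'\ge r/4.\tag{15}$$

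Consider the classes with $r'\ge r/4$ and $R_n\le1.02r$. For these $\sum a_n\le C/T$. Both averaging radii in (14) are at least $1.2R_n$, so (11) applies after a shift.

In every other case, (13) and (15) give $a_nq_n^{1/2}\le e^{-cd}T^{-1}(r/R_n)^{1/4}$, and we use the second bound in (14). Summing over $n$, we obtain
$$\Big\|\sum_n\hat S_n\Big\|\le\frac CT\big(M^{1/4}+e^{-cd}M^{1/2}\big),\qquad\mathcal E\hat S\le Cd^3M.$$
By Chebyshev's inequality, the set where $\hat S>1/10$ has measure at most $CT^{-2}(M^{1/2}+e^{-cd}M)$.

It remains to control the fluctuations of $S$. Call class $n$ *exceptional* if $r'>r/2$ and $R_n>5r$. For $v\ge1/2$ we have $2(1+v/5)/(1+v)^2\le44/45$, so exceptional classes have $a_n\le e^{-cd}/T^2$. By (13), (14) and Markov's inequality, they contribute more than $1/10$ to $S$ only on a set of measure at most $e^{-cd}M/T^2$.

Every other ball has $g_R\le\epsilon_0:=e^{-cd}$, by the cap bound. If $r'\le r/2$, the intersection defining $g_R(z)$ lies beyond a hyperplane at distance $\rho/3$ from $z$. If $R\le6r$, then $g_R(z)\ne0$ forces $|z|\le9r$, and a point $z+w$ of the intersection has $|w|^2\le-2z\cdot w$. So either $|w|\le\rho/2$, or $w$ has a component at least $\rho/72$ along $-z$.

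Let $S'$ be the nonexceptional part of $S$, viewed as a process in time, and $\hat S'$ its compensator. Then $\exp\{[S'-(e-1)\hat S']/\epsilon_0\}$ is a supermartingale. The probability that $S'$ passes $0.1$ is at most $10E\hat S$. Restarting the supermartingale at that moment gives
$$\Pr(S'\ge0.4,\ \hat S\le0.1)\le10\,e^{-0.1/\epsilon_0}E\hat S.$$
Since $T<2^d\Lambda$, this event also has $\mathcal E$-measure at most $e^{-cd}M/T^2$.

Inserting these three bounds and the wall layer into (12) gives
$$M\le C+M/2+CM^{1/2}+e^{-cd}M,$$
which proves (10). By shifts, for $x\ge1$ and $1\le q\le3$,
$$\mathcal E1\{X_1>x\}\le Cx^{-7/2},\qquad\mathcal EX_T^q\le CT^{-q/2}e^{\lambda|\ln T|}.\tag{16}$$

Next we show that thin layers around the balls carry little weight. From here on $x>0$ is fixed, constants may depend on $x$, and limits are taken as $d\to\infty$. Put $r_x=rx^{2/d}$ and $K=K_{2r}$. Let $y^*$ be uniform in $B(y,2r)$. For fixed $T_0\le1$,
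$$\mathcal E1\{0<X_{T_0}\le x\}\le CT_0^{1/5}+o(1),\qquad\mathcal E\big[\chi(y)(1-\chi(y^*))\big]\to0.\tag{17}$$

Apart from the wall layer, the first quantity is bounded by the volume of the shells of width $r_x$ around the balls. This is at most
$$\int_0^{T_0}\mathcal E\Big[\chi_T\frac{(\delta+r_x)^d-\delta^d}{(2r)^d}\Big]dT.$$
The fraction is at most $x^2$ for $\delta\le r_x$. It is at most $x^{1/2}X_T^{3/2}$ for $r_x<\delta\le2r_x$, because $(1+v)/2\le v^{1/4}$ on $[1/2,1]$. For larger $\delta$ it is at most $Cd(3/4)^dX_T^{2-2/d}$. Now apply (16), noting that $\int_0^1\mathcal EX_T^{2-2/d}dT\le Cd$.

For the second quantity, interchange $y$ and $y^*$. A fraction at most $2dr/R$ of a ball of radius $R$ lies within $2r$ of its surface. Apart from the wall layer, the quantity is therefore at most $2d\,2^{-d}\int_0^1\mathcal EX_T^{2-2/d}dT$, which tends to zero. In particular $\|K\chi-\chi\|\to0$.

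We can now derive the law of the clearance. Define
$$H_T=sKX_T,\qquad A_T=\int_0^TH_{T'}\,dT'.$$
We claim that, for fixed $x,T>0$ and uniformly over fields $g$ with $|g|\le\chi$,
$$\big(1\{X_T>x\}-\chi e^{-xA_T},\ Kg\big)\to0.\tag{18}$$

Let $I_T$ now denote $1\{X_T>x\}$. Let $h_T$ denote the integral in (3) at level $r_x$, multiplied by $t$. We first show that
$$\mathcal E\big[I_T\,|h_T-xH_T|\big]\to0.\tag{19}$$
A seed with $Y=\sqrt kX_T$ affects a ball whose volume, multiplied by $t$, is
$$m(Y)=\big[(x^{2/d}+Y^{2/d})/2\big]^d.$$
We have $m(Y)\to xY$. Also $m$ is increasing, $m(Y)/Y^2$ is decreasing, and $m(Y)\le x^2+Y^2$. By (16), seeds with $Y\notin[1/L,L]$ therefore contribute at most $C/L+o(1)$ to both $\mathcal Eh_T$ and $x\mathcal EH_T$.

Divide $[1/L,L]$ into finitely many intervals with endpoints $Y_i$ such that $Y_{i+1}\le(1+\epsilon)Y_i$. Let $\pi_i(z)$ be the probability over $k$ that $Y$ lies in the $i$th interval, and put $\rho_i=r_x+rY_i^{2/d}$. The contribution of this interval to $h_T$ lies between $m(Y_i)K_{\rho_i}\pi_i$ and $m(Y_{i+1})K_{\rho_{i+1}}\pi_i$. Its contribution to $xH_T$ lies between $xY_iK\pi_i$ and $xY_{i+1}K\pi_i$.

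Since $\rho_i/2r\to1$, Eq. (9) gives $K_{\rho_i}-K\to0$ in operator norm. Letting $\epsilon\to0$ and then $L\to\infty$ proves (19). Its left side is bounded uniformly on compact subsets of $T>0$, so it may also be integrated over them.

Fix $0<T_0<\min(1,T)$. For $T_0\le T'\le T$ introduce the martingale
$$Q_{T'}=I_{T'}-I_{T_0}+\int_{T_0}^{T'}Ih,\qquad\|Q_{T'}\|^2\le\mathcal EI_{T_0}\le C.$$
This noise disappears under the local average $P=K_{\epsilon r}$, for any fixed $\epsilon\in(0,1)$. Indeed, a seed of clearance $\delta$ changes $PQ$ by at most $P1_B$, where $B$ is the ball of radius $\delta+r_x$ about the seed. The variance formula for compensated jump sums gives
$$\|PQ_{T'}\|^2\le\int_{T_0}^T\mathcal E\Big[\chi_{T''}\;t\!\int_{\mathbb R^d}(P1_B)^2\Big]dT''.$$

If $\delta>2r$, then $t\int(P1_B)^2\le t|B|\le0.8^dX^2$. If $\delta\le2r$, centre $B$ at the origin and write
$$\int(P1_B)^2=|B|\Pr(w_0+w_1+w_2\in B),$$
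with independent vectors $w_0$ uniform in $B$ and $w_1,w_2$ uniform in $B(0,\epsilon r)$. In high dimension their lengths concentrate at the radii and they are nearly orthogonal. So $|w_0+w_1+w_2|^2/r^2$ concentrates at $(\delta+r_x)^2/r^2+2\epsilon^2$, and the probability tends to zero uniformly. Since $t|B|\le x^2+X^2$, we conclude that $\|PQ_{T'}\|\to0$.

The fields against which we test the noise are, by contrast, smooth. Write $\Delta\Phi(y)=\Phi(y+w)-\Phi(y)$, with $w$ uniform in $B(0,\epsilon r)$ and included in the average. Then $\|\Phi-P\Phi\|\le\|\Delta\Phi\|$, and (9) gives
$$\|\Delta K\psi\|^2=2\big(\psi,(1-P)K^2\psi\big)\le(C\epsilon^2+o(1))\|\psi\|^2.$$
This applies to $\Psi=Kg$, to $H_{T'}$ and to $A_T-A_{T'}$. Put $D_{T'}=e^{-x(A_T-A_{T'})}$. Since $|\Psi D|\le1$, Hölder's inequality and (16) give
$$\|\Delta(\Psi DH)\|\le\|\Delta H\|+C\|H\|_3\,\|\Delta(\Psi D)\|^{1/3}\le C\epsilon^{1/3}+o(1),$$
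with a constant that may depend on $T_0$ and $T$. For any field $\Phi$,
$$|(Q,\Phi)|\le\|PQ\|\,\|\Phi\|+\|Q\|\,\|\Delta\Phi\|.$$
Letting $\epsilon\to0$ after $d\to\infty$, we obtain $(Q_T,\Psi)\to0$ and $(Q_{T'},\Psi D_{T'}H_{T'})\to0$, uniformly in $T'$.

All these processes have finite variation. Integration by parts along each realization therefore gives
$$I_T=D_{T_0}I_{T_0}+Q_T-x\int_{T_0}^TQDH\,dT'-\int_{T_0}^TDI\,(h-xH)\,dT'.$$
When paired with $\Psi$, the last three terms tend to zero. By (16) and (17),
$$\mathcal E\big|D_{T_0}I_{T_0}-\chi e^{-xA_T}\big|\le\mathcal E|I_{T_0}-\chi|+x\|A_{T_0}\|\le CT_0^{1/5}+o(1).$$
Letting $T_0\to0$ proves (18).

Finally we identify the parameter $A_1$. Take any sequence $d\to\infty$ with $t_*\ge t_0(d)$. The symmetric measure $\mathcal E[\chi(y)\chi(y^*)\,\cdot\,]$ has mass tending to one by (17), and $\|A_1\|\le C$. Along a subsequence, $(A_1(y),A_1(y^*))$ therefore converges in law to an exchangeable pair $(A,A^*)$ with $EA^2<\infty$. Let $\varphi(x)=Ee^{-xA}$.

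Equation (18) with $g=\chi$, together with $\|K\chi-\chi\|\to0$ and $\mathcal E|\chi_T-\chi|\to0$, shows that
$$\mathcal E1\{X_T>x\}-\mathcal E\chi e^{-xA_T}\to0.$$
Using this at $T=1$, and then a shift, we obtain
$$\mathcal E1\{X_1>x\}\to\varphi(x),\qquad\mathcal E\chi e^{-xA_T}\to\varphi(x\sqrt T).\tag{20}$$
By (16), $\varphi(x)\le Cx^{-7/2}$. Hence $A>0$ almost surely and $EA^{-2}=\int_0^\infty x\varphi\,dx<\infty$.

Since $H_T$ decreases with $T$, the function $\mathcal E\chi e^{-xA_T}$ is convex in $T$. Its one-sided derivatives at $T=1$ therefore converge to the derivative of its smooth limit. This gives
$$\mathcal E\chi H_1e^{-xA_1}\to\tfrac12E\big[Ae^{-xA}\big].$$
We can evaluate the same quantity by the symmetry of $K$ and (18), with (16) justifying dominated convergence:
$$\mathcal E\chi H_1e^{-xA_1}=s\int_0^\infty\big(1\{X_1>v\},\,K(\chi e^{-xA_1})\big)\,dv\to s\,E\big[e^{-xA}/A^*\big].$$
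The two limits agree for all $x>0$. By uniqueness of the Laplace transform,
$$E[1/A^*\mid A]=A/\bar a^2,\qquad\bar a=\sqrt{2s}.\tag{21}$$

Equation (21) by itself would allow large values of $A$ to alternate with small ones between neighbours. Positivity excludes this. By (9), $K\ge-e^{-cd}$ as an operator. Thus $E[\psi(A)\psi(A^*)]\ge0$ for bounded continuous $\psi$, and by approximation whenever $E\psi(A)^2<\infty$. Choosing $\psi(a)=1/a-1/\bar a$ and using (21), we find
$$0\le E\Big[\Big(\frac1A-\frac1{\bar a}\Big)\Big(\frac A{\bar a^2}-\frac1{\bar a}\Big)\Big]=-E\,\frac{(A-\bar a)^2}{\bar a^3A}.$$
So $A=\bar a$ almost surely, whatever the subsequence. Equations (16) and (20) now give
$$\mathcal E1\{X_1>x\}\to e^{-\sqrt{2s}\,x},\qquad\mathcal EX_1^2\to\int_0^\infty2x\,e^{-\sqrt{2s}\,x}\,dx=\frac1s.$$
This is (8), and the proof of (2) is complete.

In summary, the planar circle model never has exponent exactly 2, and we have determined the leading correction to Zipf's law in two limits. It is $\langle k\rangle$ for small circles in the plane, so the value found in Ref. [2] is correct only as $\langle k\rangle\to0$. It is $2^{-d}\langle k\rangle/\langle\sqrt k\rangle$ in high dimension.

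For the random Apollonian packing this gives $d-D\sim d\,2^{-d}$. The formula of Ref. [4] makes the codimension far too small. The formula of Ref. [5] makes it far too large, and is not an upper bound on $D$ when $d$ is large. Our results concern mean counts and hold for both the upper and lower exponents. They do not assert that these coincide at fixed $d$, and they do not give the exact planar value at $k=1$.

---

[1] G. K. Zipf, *Human Behavior and the Principle of Least Effort* (Addison-Wesley, 1949).

[2] G. Malescio, N. V. Dokholyan, S. V. Buldyrev and H. E. Stanley, arXiv:cond-mat/0005178 (2000).

[3] S. S. Manna, Physica A **187**, 373 (1992).

[4] Yu. A. Andrienko, N. V. Brilliantov and P. L. Krapivsky, J. Stat. Phys. **75**, 507 (1994); N. V. Brilliantov, P. L. Krapivsky and Yu. A. Andrienko, J. Phys. A **27**, L381 (1994).

[5] P. S. Dodds and J. S. Weitz, Phys. Rev. E **65**, 056108 (2002).

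[6] P. Auclair, arXiv:2211.07509 (2022).

[7] S. Torquato and F. H. Stillinger, Exp. Math. **15**, 307 (2006).

[8] H. F. Blichfeldt, Math. Ann. **101**, 605 (1929).

[9] H. Cohn and N. Elkies, Ann. of Math. **157**, 689 (2003).

[10] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Chaps. 13 and 15.
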